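# The Critical Relay Distance for Optimal Coverage in Gaussian Relay Networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—Aggarwal, Bennatan and Calderbank showed that decode and forward (DF) covers every point covered by compress and forward (CF), provided the relay lies within the distance $d_c$ at which it can decode. We compare DF with *all* codes. We prove that there is a critical distance $d^*$ such that the DF coverage region is optimal if and only if the source–relay distance is at most $d^*$. For every rate, pair of powers and path loss exponent $\alpha$, we have $(6/7)^{1/\alpha}d_c\le d^*<d_c$. When the relay power $P_2$ is at most the source power $P_1$, the relative gap between the two distances is of order $(P_2/P_1)^{1/(\alpha+3)}$, uniformly in the rate. These results follow from a necessary and sufficient condition for DF to achieve capacity. The main tool is a coding scheme that inserts undecoded symbols into a DF transmission at message-dependent positions. It beats DF whenever any code does.

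## I. INTRODUCTION

The capacity of the Gaussian relay channel is not known in general. The two standard strategies, DF and CF, are due to Cover and El Gamal [2], and were evaluated under path loss by Kramer *et al.* [3]. Aggarwal *et al.* [1] compared them by *coverage*, the set of destinations that can be served at a given rate. Their main theorem says that DF dominates CF exactly when the relay can decode. It leaves open whether a third strategy could cover more.

The cut-set bound cannot settle this question. Wu *et al.* [4], Liu and Özgür [5] and Bai *et al.* [6] improved on it for relays with a digital link to the destination. El Gamal *et al.* [7] showed that it is loose for the full-duplex channel whenever all gains are nonzero. On the achievability side, Gaussian superpositions of DF and CF were studied in [8], [9], and [9] identifies regions in which they improve on both strategies. Linear relaying was studied in [10], [11].

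An example shows that the ability to decode is the wrong test for the optimality of DF. Let the source–relay and source–destination signal-to-noise ratios (SNRs) be 100 and 99. If the relay–destination SNR is below 1, the relay decodes at the DF rate, and the source has power left for coherent transmission. We will see that DF achieves capacity when this SNR is at most $0.0001$, and is strictly suboptimal once it exceeds $0.0032$.

We extend [1] in three ways.

1) We compare DF with arbitrary codes, and prove that its optimality ends at a single critical relay distance.
2) We show that this distance is always smaller than the decoding distance. Between the two, a new scheme reaches points that neither DF nor CF can reach.
3) For a fixed destination, we determine within a factor of 32 the relay power at which DF ceases to achieve capacity.

Several ingredients have precedents. Kramer [12] used random transmission schedules to carry information in half-duplex relaying. Amplification was combined with decoding for parallel relays in [13]. Hiding a symbol at a random position is familiar from covert communication [14]. Our two explicit constructions are related to the two-slot scheme of [10] and the rank-one schemes of [11]. Our explicit sufficient condition for optimality is the easier part of the analysis. It combines the auxiliary variable of [7] with Talagrand's inequality [15], a refinement of which was applied to relaying in [6]. The main work lies in the exact condition, its monotonicity, and the proof of suboptimality.

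Sec. II gives the model and definitions. Sec. III states the coverage theorem. Sec. IV characterizes the channels on which DF achieves capacity. Sec. V bounds the critical distance, and Sec. VI concludes. All proofs appear in the appendices.

## II. BACKGROUND AND DEFINITIONS

### A. The Channel Model

We use the full-duplex model of [1]. The source, relay and destination are at distinct points $\mathbf a_1=(0,0)$, $\mathbf a_2=(d,0)$ and $\mathbf a_3$, with mutual distances $d_{kl}$. The outputs are

$$y_2[i]=d_{12}^{-\alpha/2}x_1[i]+z_1[i],\qquad y_3[i]=d_{13}^{-\alpha/2}x_1[i]+d_{23}^{-\alpha/2}x_2[i]+z_2[i].$$

Here $\alpha\ge2$, and the noises are independent circularly symmetric complex Gaussians of variance 1. The powers are $P_1,P_2>0$, and the SNRs are

$$S_{12}=P_1/d^\alpha,\qquad S_{13}=P_1/d_{13}^\alpha,\qquad S_{23}=P_2/d_{23}^\alpha .$$

### B. Codes and Achievable Strategies

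A code of length $n$ consists of a source codebook, relay maps $x_2[i]=f_i(y_2[1],\dots,y_2[i-1])$, and a decoder. We require $\sum_i|x_k[i]|^2\le nP_k$. Our converse uses this only in expectation, so the results hold under either convention. The capacity $C$ is the supremum of the rates achievable with vanishing average error probability.

The rates of DF, Gaussian CF and transmission with no relay (NR) are [3]

$$C_{\rm DF}=\max_{0\le\rho\le1}\log_2\Big(1+\min\big\{(1-\rho^2)S_{12},\ S_{13}+S_{23}+2\rho\sqrt{S_{13}S_{23}}\big\}\Big),\tag{1}$$

$$C_{\rm CF}=\log_2\Big(1+S_{13}+\frac{S_{12}S_{23}}{1+S_{12}+S_{13}+S_{23}}\Big),\qquad C_{\rm NR}=\log_2(1+S_{13}).$$

### C. Coverage

*Definition 1:* Fix a rate $R>0$. The coverage region of a scheme $\mathcal S$ and the optimal coverage region are

$$\mathcal G_{\mathcal S}(d)=\{\mathbf a_3:C_{\mathcal S}\ge R\},\qquad \mathcal G^*(d)=\{\mathbf a_3:C\ge R\}.$$

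Let $d_c=(P_1/(2^R-1))^{1/\alpha}$. Theorem 1 of [1] states that $\mathcal G_{\rm DF}\supseteq\mathcal G_{\rm CF}\supseteq\mathcal G_{\rm NR}$ for $d\le d_c$, and that $\mathcal G_{\rm CF}\supseteq\mathcal G_{\rm NR}\supseteq\mathcal G_{\rm DF}=\varnothing$ for $d>d_c$.

## III. COMPARISON OF DF AND ARBITRARY CODES

*Theorem 1:* For every $R,P_1,P_2>0$ and $\alpha\ge2$, there is a distance $d^*$ satisfying

$$(6/7)^{1/\alpha}\,d_c\le d^*<d_c\tag{2}$$

with the following properties.

1) If $d\le d^*$, then $\mathcal G^*(d)=\mathcal G_{\rm DF}(d)$.
2) If $d>d^*$, then $\mathcal G^*(d)\setminus\mathcal G_{\rm DF}(d)$ has positive area.
3) The ratio $d^*/d_c$ depends only on $R$, $\alpha$ and $P_2/P_1$, and is nonincreasing in $R$.

The proof is in Appendix B.

The range $d\le d_c$ of [1] thus splits in two. Up to $d^*$, no code reaches any point outside the DF region. For $d^*<d\le d_c$ we have

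$$\mathcal G^*(d)\supsetneq\mathcal G_{\rm DF}(d)\supseteq\mathcal G_{\rm CF}(d)\supseteq\mathcal G_{\rm NR}(d).$$

In design terms, a source–relay SNR $0.67$ dB above the decoding threshold always makes DF coverage optimal, and some positive margin is always necessary.

## IV. COMPARISON AT A FIXED DESTINATION

### A. The Threshold

Suppose $S_{12}\ge S_{13}+S_{23}$. The maximizer in (1) is then the unique $\rho\in[0,1)$ with

$$(1-\rho^2)S_{12}=S_{13}+S_{23}+2\rho\sqrt{S_{13}S_{23}}.\tag{3}$$

We describe the channel by

$$s=\frac{S_{13}}{S_{12}},\qquad \nu=\rho\sqrt{\frac{S_{13}}{S_{23}}},\qquad N=1+(1-\rho^2)S_{12}=2^{C_{\rm DF}}.$$

*Theorem 2:* There is a function $\nu^*(s,N)$ on $(0,1)\times(1,\infty)$, nondecreasing in each argument, with the following properties.

1) If $S_{12}\ge S_{13}+S_{23}$, then $C=C_{\rm DF}$ if and only if $\nu\ge\nu^*(s,N)$.
2) For all $s$ and $N$,

$$\max\Big\{\frac{s^2}{8\ln(3/s)},\ \frac{0.215}{\ln(1/s)}-1\Big\}\le\nu^*(s,N)\le\frac{s^2}{1-s}.\tag{4}$$

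3) If $S_{12}\le S_{13}+S_{23}$, then $C>C_{\rm DF}$.

The proof is in Appendix C. In terms of relay power, the threshold obeys a cubic law, which we derive in Appendix D.

*Corollary 1:* For $S_{12}>S_{13}$ there is $S^*=S^*(S_{12},S_{13})$ such that $C=C_{\rm DF}$ if and only if $S_{23}\le S^*$. It satisfies $S^*<S_{12}-S_{13}$ and

$$\frac{(S_{12}-S_{13})^3}{S_{12}^2}\le S^*\le32\,\frac{(S_{12}-S_{13})^3}{S_{12}^2}.$$

### B. The Exact Condition

We now define $\nu^*$. Information quantities are in nats, $\gamma_N$ denotes the law $\mathcal N(0,N)$, and

$$\mu=\nu/s,\qquad\beta=\nu/\sqrt s .$$

*Definition 2:* An *insert* of length $k$ consists of a random vector $X\in\mathbb R^k$, maps $f_1,\dots,f_k$, a labeling of each index as *open* or *hidden*, and variances $v_i\ge0$. At hidden indices we require $f_i=0$ and $v_i=0$. Put

$$Y_i=X_i+Z_i,\qquad U_i=f_i(Y^{i-1}),\qquad Y_i'=\sqrt s\,X_i+U_i+Z_i',\tag{5}$$

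$$A_i=Y_i-\beta U_i+F_i .$$

Here $Z_i,Z_i'\sim\mathcal N(0,1)$ and $F_i\sim\mathcal N(0,v_i)$ are independent of each other and of $X$. We require $X$ and $U$ to have finite second moments. The *value* of the insert is

$$\Phi=I(X;Y')-I(X;Y)-\mu\Lambda-\Pi,$$

where

$$\Lambda=I(U;Y'|X),\qquad \Pi=\sum_{i\text{ open}}E\,D\big(P_{A_i|Y^{i-1}}\,\big\|\,\gamma_N\big).$$

The threshold in Theorem 2 is

$$\nu^*(s,N)=\sup\{\nu\ge0:\text{some insert has }\Phi>0\text{ at }(s,\nu,N)\}.\tag{6}$$

The definition has an operational meaning. The symbols of the insert are scattered through a long DF transmission, and carry an extra message that the relay does not decode. The relay knows an open position in advance, and transmits $U_i$ there. It learns a hidden position only by decoding. The destination knows no position in advance.

The extra message contributes $I(X;Y')$. The relay's decoding rate falls by $I(X;Y)+\Pi$, and forwarded noise lowers the destination's decoding rate by $\Lambda$. Adjusting $\rho$ trades these two rates against each other at the ratio $\mu$.

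## V. BOUNDS ON THE CRITICAL DISTANCE

Let $p=P_2/P_1$, and measure the gap between the two distances by $\sigma=1-(d^*/d_c)^\alpha$. By Theorem 1, $0<\sigma\le1/7$.

*Theorem 3:* There are a constant $c_\alpha>0$ depending only on $\alpha$, and an absolute constant $c>0$, such that the following hold for every $R>0$.

1) If $p\le1$, then
$$c_\alpha\,p^{1/(\alpha+3)}\le\sigma\le(\alpha^\alpha p)^{1/(\alpha+3)}.$$
2) If $p\ge1$, then
$$\frac{c}{p^3\ln^2(15p)}\le\sigma\le\frac{8^\alpha}{p^3}.$$

The proof is in Appendix E. The gap closes at both extremes of relay power, quickly for a strong relay and very slowly for a weak one.

## VI. CONCLUSION

DF gives the optimal coverage region exactly up to a critical distance, which is strictly smaller than the decoding distance. The same analysis gives, within a constant factor, the relay power at which DF stops achieving capacity.

We have not obtained $d^*$ in closed form, since (6) involves inserts of unbounded length. The bounds in (4) agree within a constant factor on each interval $[s_0,1)$ with $s_0>0$, but differ by a logarithm as $s\to0$. This is the source of the logarithm in Theorem 3. The exact region $\mathcal G^*(d)$ for $d>d^*$ also remains open.

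## APPENDIX A
## GENERAL EXPRESSIONS AND NOTATION

### A. Reduction to a Real Channel

A complex code of length $n$ is a real code of length $2n$. Two real codes run in parallel form a complex code. Hence $C$ is twice the capacity of the real channel with the same SNRs. After scaling, that channel has outputs $x+z$ and $\sqrt s\,x+u+z'$, unit noise variances, and powers $S_{12}$ for $x$ and $S_{23}$ for $u$. Under (3), its DF rate is $\frac12\ln N$.

Let $h_0=\frac12\ln(2\pi e)$. For a random vector $W\in\mathbb R^l$ with finite entropy and second moment,

$$h(W)=lh_0+\frac l2\ln N+\frac{E\|W\|^2-lN}{2N}-D(P_W\|\gamma_N^{\,l}).\tag{7}$$

We also use this identity conditionally. All output entropies below are finite, because the outputs have finite second moments and contain fresh Gaussian noise.

### B. Relations Among the Parameters

Put $\eta=1-s$, $t=S_{23}/S_{12}$ and $q=S_{13}/S_{23}$. Rearranging (3) gives

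$$\rho=\sqrt{\eta(1-t)}-\sqrt{st},\qquad \nu=\sqrt{s\eta(1-t)/t}-s,\tag{8}$$

$$s=\frac{1-\rho^2}{1+1/q+2\rho/\sqrt q},\qquad\nu=\rho\sqrt q,\tag{9}$$

$$\eta=\rho^2\big(1+2s/\nu+s/\nu^2\big)\qquad(\rho>0).\tag{10}$$

### C. Semicontinuity

The capacity is lower semicontinuous in the triple $S=(S_{12},S_{13},S_{23})$. To see this, suppose each ratio $S'_{kl}/S_{kl}$ lies in $[\theta,1/\theta]$, where $\theta<1$. In the channel $S'$, let the destination add noise to bring its direct SNR to $\theta S_{13}$, and let the source multiply its power by $\theta^2$. The direct SNR is now $\theta^3S_{13}$, and the other two are at least $\theta^3S_{12}$ and $\theta^3S_{23}$.

The relay can add noise and lower its power to simulate the channel $\theta^3S$. The added noise can then be fixed at a favorable realization. Transmitting for a fraction $\theta^3$ of the time gives $C(S')\ge C(\theta^3S)\ge\theta^3C(S)$.

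## APPENDIX B
## PROOF OF THEOREM 1

We use Theorem 2, whose proof does not depend on this appendix. By (9), increasing $\rho$ at fixed $q$ lowers $s$ and raises $\nu$. Theorem 2 therefore implies:

$(*)$ *At fixed $q$, the equality $C=C_{\rm DF}$ is preserved when $\rho$ is increased or $N$ is decreased.*

Measure distances in units of $d_c$. For $d>1$ the DF region is empty and the NR region has positive area, so assume $d\le1$. Put $\rho_d=\sqrt{1-d^\alpha}$ and $r=d_{23}/d_{13}$, so that $q=r^\alpha/p$. By (1), a point belongs to $\mathcal G_{\rm DF}(d)$ if and only if

$$d_{13}\le x(r,d):=\big(1+1/q+2\rho_d/\sqrt q\big)^{1/\alpha}.$$

Call it an *edge point* if equality holds. Edge points have $\rho=\rho_d$ and $N=2^R$. Points outside the region have $S_{13}+S_{23}<S_{12}$ and $N<2^R$, and hence $\rho>\rho_d$. Since $x(r,d)>1\ge d$, the triangle inequalities show that an edge point with ratio $r$ exists if and only if

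$$|1-r|\,x(r,d)\le d.\tag{11}$$

Call $d$ *good* if $C=C_{\rm DF}$ at all edge points.

Suppose $d$ is good. A point outside the DF region has $d_{13}>x(r,d)$ and $|1-r|d_{13}\le d$. Its ratio thus satisfies (11), so there is an edge point with the same $q$. By $(*)$, the outside point has $C=C_{\rm DF}<R$. Hence $\mathcal G^*(d)=\mathcal G_{\rm DF}(d)$.

Suppose $d$ is not good. Then $C>R$ at an edge point, and by semicontinuity also in a neighborhood of it. Moving radially outward from that point increases both $d_{13}$ and $d_{23}$, because $d_{13}>d$. Thus $C>R>C_{\rm DF}$ on a nonempty open set. At any point of that set, these strict inequalities persist under small changes of $d$. It follows that the good distances form a closed subset of $(0,1]$.

If $d'<d$, then $\rho_{d'}>\rho_d$ and $x(r,d')>x(r,d)$. Every ratio satisfying (11) at $d'$ therefore satisfies it at $d$. By $(*)$, if $d$ is good then so is $d'$. The distance $d=1$ is not good, because its edge points have $\nu=0<\nu^*$.

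Next we show that $d$ is good when $\rho_d^2\ge1/7$. If $C>C_{\rm DF}$ at an edge point with $\rho>0$, then $\nu<s^2/\eta$ by (4). Substituting in (10),

$$\rho^2<\frac{s^3\eta}{s+\eta^3}\le\frac17 .$$

The last inequality follows from the identity

$$28\,(s+\eta^3-7s^3\eta)=(14s^2-8s-1)^2+3(4s-3)^2 .$$

The good distances thus form an interval $(0,d^*]$ satisfying (2). This proves Parts 1 and 2.

In our units, the edge points and their parameters $(s,\nu)$ depend only on $d,\alpha,p$. The rate enters only through $N=2^R$, so Part 3 follows from $(*)$. ∎

## APPENDIX C
## PROOF OF THEOREM 2

The proof rests on three lemmas.

*Lemma 1:* If $S_{12}\ge S_{13}+S_{23}$, then $C>C_{\rm DF}$ if and only if some insert has $\Phi>0$.

*Lemma 2:* If an insert of positive value exists at $(s,\nu,N)$, then one exists at $(s_1,\nu_1,N_1)$ whenever $s\le s_1<1$, $0<\nu_1\le\nu$ and $N_1\ge N$.

*Lemma 3:*

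1) If $\nu\ge s^2/(1-s)$, every insert has $\Phi\le0$.
2) If $0\le\nu\le s^2/(8\ln(3/s))$, some insert has $\Phi>0$.
3) If $\nu>0$ and $(1+\nu)\ln(1/s)\le0.215$, some insert has $\Phi>0$.

By (7), the value of a fixed insert is a polynomial in $\nu$. With Lemmas 2 and 3, this shows that inserts of positive value exist exactly for $\nu\in[0,\nu^*)$. The same lemmas show that $\nu^*$ is monotone and satisfies (4). Lemma 1 now gives Part 1 of the theorem.

For Part 3, first let $S_{12}>S_{13}$. At $S_{23}=S_{12}-S_{13}$ we have $\nu=0$, so $C>C_{\rm DF}$. Increasing $S_{23}$ leaves $C_{\rm DF}$ unchanged and cannot decrease $C$. If instead $S_{12}\le S_{13}$, then $C_{\rm DF}\le C_{\rm NR}<C_{\rm CF}$.

### A. Proof of Lemma 1: From Codes to Inserts

For a symmetric $2\times2$ matrix $Q$, define the linear forms

$$\ell_2(Q)=Q_{11}-2\beta Q_{12}+\beta^2Q_{22},\qquad \ell_3(Q)=sQ_{11}+2\sqrt s\,Q_{12}+Q_{22}.$$

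They satisfy

$$\ell_2(Q)+\mu\ell_3(Q)=(1+\nu)(Q_{11}+\mu Q_{22}).\tag{12}$$

Let $Q^0$ be the DF input covariance, with diagonal $(S_{12},S_{23})$ and off-diagonal entry $\beta S_{23}=\rho\sqrt{S_{12}S_{23}}$. By (3), $\ell_2(Q^0)=\ell_3(Q^0)=N-1$.

A code of length $n$ with a uniform message is an insert in which every index is open and $v_i=0$. Let $Q$ be the second-moment matrix of $(X_i,U_i)$, averaged over $i$. Since $h(A_i|Y^{i-1})=h(Y_i|Y^{i-1})$, identity (7) gives

$$I(X;Y)+\Pi=\frac n2\ln N+\frac{n\,\ell_2(Q-Q^0)}{2N},$$

$$I(X;Y')+\Lambda=h(Y')-nh_0\le\frac n2\ln N+\frac{n\,\ell_3(Q-Q^0)}{2N}.$$

Add $\mu$ times the second line to the first. By (12) and the power constraints,

$$(1+\mu)\,I(X;Y')\le(1+\mu)\frac n2\ln N+\Phi .$$

If every insert has $\Phi\le0$, Fano's inequality yields $C=C_{\rm DF}$.

### B. Proof of Lemma 1: From Inserts to Codes

We first show that symbols at unknown positions are asymptotically undetectable.

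*Lemma 4:* Let $A\in\mathbb R^k$ satisfy $D(P_A\|\gamma_N^k)<\infty$. Take an independent $k\times L$ array of i.i.d. $\gamma_N$ entries. In each row $i$, replace the entry at an independent uniform position by $A_i$, and call the result $W$. Then $D(P_W\|\gamma_N^{kL})$ is at most $D(P_A\|\gamma_N^k)$, and tends to zero as $L\to\infty$.

*Proof:* Let $g=dP_A/d\gamma_N^k$. The density of $W$ relative to $\gamma_N^{kL}$ is

$$\bar g(w)=L^{-k}\sum_{j_1,\dots,j_k}g(w_{1j_1},\dots,w_{kj_k}).$$

Convexity of divergence gives the first claim.

Under $\gamma_N^{kL}$, two terms of this sum are independent unless they share an entry. If $g$ is bounded, the divergence is therefore at most $\operatorname{Var}\bar g\le k\|g\|_\infty^2/L$.

In general, write $g=(1-\epsilon)g_1+\epsilon g_2$, where $g_1$ and $g_2$ are its normalized restrictions to $\{g\le K\}$ and $\{g>K\}$. By convexity and the two bounds just proved, the upper limit of the divergence is at most

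$$\int_{g>K}g\ln g\,d\gamma_N^k-\epsilon\ln\epsilon .$$

This tends to zero as $K\to\infty$. ∎

*The frame.* Fix an insert with $\Phi>0$. A frame consists of $k+1$ segments of length $L$, and has length $m=(k+1)L$. For $i\le k$ and $j\le L$, draw

$$T_{ij}\sim\mathcal N(0,S_{23}),\qquad V_{ij}\sim\mathcal N(0,N-1),\qquad J_i\text{ uniform on }\{1,\dots,L\},$$

independently of each other and of $X$ and $F$. The inputs at position $j$ of segment $i$ are

$$(x,u)=\begin{cases}(\beta T_{ij}+V_{ij},\ T_{ij}),&j\ne J_i,\\[2pt](\beta T_{ij}+F_i+X_i,\ T_{ij}+U_i),&j=J_i.\end{cases}$$

The noises at position $J_i$ serve as $Z_i$ and $Z_i'$ in (5). The second-moment matrices of these $kL$ input pairs sum to $kLQ^0+\Xi$, where $\Xi$ does not depend on $L$.

Let $\Gamma$ be a fixed symmetric matrix, to be chosen below. The last segment has independent centered Gaussian input pairs with covariance $Q=Q^0+(\Gamma-\Xi)/L$, which is positive definite for large $L$. We write each pair as $u=T$ and $x=(Q_{12}/Q_{22})T+V$, with $T$ and $V$ independent. The second-moment matrices of the whole frame then sum to $mQ^0+\Gamma$.

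Let $B_0$ collect all the variables $T$ and the open positions. For $1\le i\le k+1$, let $B_i$ collect the variables $V$ of segment $i$. For $i\le k$, it also includes $F_i$, and includes $J_i$ if $i$ is hidden. Write $B=(B_0,\dots,B_{k+1})$. Let $O_i$ be the relay's observation in segment $i$, and let $O'$ be the destination's observation of the frame. Put

$$I_2=\sum_{i=1}^{k+1}I(B_i;O_i|B_0,Y^{i-1}),\qquad I_3=I(B,X;O').$$

Given $B$, the observation $O'$ is equivalent to $Y'$ together with independent noise. Hence $I(X;O'|B)=I(X;Y')$.

*The code.* We claim that every rate below

$$\tfrac1m\min\{I_2+I(X;Y'),\ I_3\}\tag{13}$$

is achievable, provided $\Gamma$ has negative diagonal entries.

We use block Markov encoding. A block contains $n$ frames, interleaved so that all $n$ copies of segment $i$ precede those of segment $i+1$. Block $b$ carries a message $w_b=(w_{b,1},\dots,w_{b,k+1})$ and an extra message $w_b'$. Their rates per frame are $r_1,\dots,r_{k+1}$ and $r'$. For each block, generate independent i.i.d. codewords

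$$B_0^n(w_{b-1}),\qquad B_i^n(w_{b,i}|w_{b-1}),\qquad X^n(w_b'|w_{b-1}).$$

The message $w_0$ and the last $w_b$ are fixed.

Before segment $i$, the relay knows $w_{b-1}$ and the vector $Y^{i-1}$ of each frame. These determine its inputs, since $U_i=0$ at hidden indices. After the segment it decodes $w_{b,i}$. If $i\le k$, it then knows $J_i$ and $F_i$, and recovers $Y_i$ by subtraction. The destination decodes backward: knowing $w_b$, it recovers $(w_{b-1},w_b')$ from block $b$.

To bound the probability of a first error, we may supply each decoder with the correct earlier decisions. The $n$ frames of a block are then i.i.d. over the random code, and information-density threshold decoding applies.

- A wrong candidate at the relay is independent of $(O_i,B_0,Y^{i-1})$. This gives the condition $r_i<I(B_i;O_i|B_0,Y^{i-1})$.
- At the destination, a wrong $w_{b-1}$ makes all candidate codewords independent of $O'$. This gives $r'+\sum_ir_i<I_3$.
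- A correct $w_{b-1}$ with a wrong $w_b'$ replaces only $X^n$ by an independent copy. This gives $r'<I(X;Y')$.

By the law of large numbers, both energy budgets are met with probability tending to one. A node that would exceed its budget falls silent. Letting $n$, and then the number of blocks, tend to infinity proves (13).

*The rates.* For $i\le k$, let $W_i$ be $O_i$ minus $\beta$ times the relay's input vector in segment $i$. Its entry at $J_i$ is $A_i$, and its other entries are independent with law $\gamma_N$.

Consider the divergence of $W_i$ from $\gamma_N^L$, conditional on $(B_0,Y^{i-1})$. For open $i$, it is the $i$th term of $\Pi$. For hidden $i$, it tends to zero as $L\to\infty$, by Lemma 4 and dominated convergence. Also,

$$h(O_i|B_0,B_i,Y^{i-1})=(L-1)h_0+h(Y_i|Y^{i-1}).$$

By (7), the first $k$ terms of $I_2$ sum to

$$\frac{kL}2\ln N+\frac{\ell_2(\Xi)}{2N}-I(X;Y)-\Pi+o(1).$$

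The last term is $\frac L2\ln(1+Q_{11}-Q_{12}^2/Q_{22})$. The derivative of $Q_{11}-Q_{12}^2/Q_{22}$ at $Q^0$ is $\ell_2$, so

$$I_2=\frac m2\ln N+\frac{\ell_2(\Gamma)}{2N}-I(X;Y)-\Pi+o(1).\tag{14}$$

The first $k$ segments of $O'$ form an array as in Lemma 4, with inserted entries $(1+\nu)T_{iJ_i}+\sqrt sF_i+Y_i'$. The joint law of these entries does not depend on $L$. The last segment is independent of the others, and is Gaussian with variance $1+\ell_3(Q)$ per entry. Since $h(O'|B,X)=mh_0+\Lambda$, identity (7) gives

$$I_3=\frac m2\ln N+\frac{\ell_3(\Gamma)}{2N}-\Lambda+o(1).\tag{15}$$

Because $\Phi>0$, we can choose $\xi>\Lambda$ with $\mu\xi<I(X;Y')-I(X;Y)-\Pi$. Take $\Gamma_{12}=N\xi/\sqrt s$ and $\Gamma_{11}=\Gamma_{22}=-\epsilon$. Then

$$\frac{\ell_2(\Gamma)}{2N}=-\mu\xi-O(\epsilon),\qquad\frac{\ell_3(\Gamma)}{2N}=\xi-O(\epsilon).$$

For small $\epsilon>0$ and a large fixed $L$, (14) and (15) show that (13) exceeds $\frac12\ln N$. This proves Lemma 1. ∎

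### C. Proof of Lemma 2

For an input of finite power in white Gaussian noise, mutual information is concave in the SNR and vanishes at zero [16]. Applying this conditionally on $X$, we find that replacing $U$ by $U/\lambda$, with $0<\lambda\le1$, multiplies $\Lambda$ by at most $\lambda^{-2}$. We now change one parameter at a time.

*Increasing $N$.* Add $N_1-N$ to $v_i$ at each open index. Both laws in each term of $\Pi$ are convolved with the same Gaussian, so $\Pi$ does not increase. The other terms of $\Phi$ are unchanged.

*Increasing $s$.* Put $\lambda=\sqrt{s/s_1}$, so that $\beta_1=\lambda\beta$ and $\mu_1=\lambda^2\mu$. Replace $U$ by $U/\lambda$. Then $I(X;Y)$ and $\Pi$ are unchanged, and the term $\mu\Lambda$ does not increase. The new destination output, multiplied by $\lambda$, is $\sqrt sX+U+\lambda Z'$. Adding noise reproduces the old output, so $I(X;Y')$ does not decrease.

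*Decreasing $\nu$.* Put $\lambda^2=\nu_1/\nu$ and $\bar\lambda=\sqrt{1-\lambda^2}$, so that $\beta_1=\lambda^2\beta$ and $\mu_1=\lambda^2\mu$. Replace each open index $i$ by two consecutive indices. The first is open, with inputs $(\lambda X_i,\,U_i/\lambda)$. The second is hidden, with inputs $(\bar\lambda X_i,\,0)$.

From its two observations $Y_i^o$ and $Y_i^h$, the relay forms

$$Y_i=\lambda Y_i^o+\bar\lambda Y_i^h,\qquad E_i=\bar\lambda Y_i^o-\lambda Y_i^h .$$

The pair $(X,Y)$ has its old law, and the $E_i$ are standard Gaussians independent of it and of each other. The relay applies its old maps to $Y$, and $I(X;Y)$ is unchanged. The combination with weights $(\lambda,\bar\lambda)$ at the destination reproduces the old $Y_i'$. So $I(X;Y')$ does not decrease, and again $\mu\Lambda$ does not increase.

At the new open index, replace $F_i$ by $\lambda F_i+\bar\lambda F_i'$, where $F_i'\sim\mathcal N(0,N-1)$ is independent. Since $Y_i^o=\lambda Y_i+\bar\lambda E_i$, the variable $A_i$ becomes

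$$\lambda A_i+\bar\lambda(E_i+F_i').$$

This passes $A_i$ through a channel that preserves $\gamma_N$. The additional conditioning on earlier variables $E_j$ has no effect. By data processing, $\Pi$ does not increase.

None of the three changes decreases $\Phi$. ∎

### D. Proof of Lemma 3: The Upper Bound

We show that every insert satisfies

$$I(X;Y')-I(X;Y)\le\frac s{1-s}\,\Lambda .\tag{16}$$

Since $\Pi\ge0$, this proves Part 1.

As in [7], let $H_i=(Y_1,\dots,Y_{i-1},Y'_{i+1},\dots,Y'_k)$. The variable $U_i$ is a function of $H_i$, and $Z_i'$ is independent of $(X,H_i)$. Replacing the coordinates of $Y'$ by those of $Y$ one at a time gives

$$h(Y')-h(Y)=\sum_i\big[h(\sqrt sX_i+Z_i'|H_i)-h(X_i+Z_i|H_i)\big].\tag{17}$$

The same telescoping, conditioned on $X$, gives

$$\Lambda=h(Y'|X)-h(Y|X)=\sum_iI(Z_i;X,H_i)\ge\sum_i\iota_i,\qquad\iota_i:=I(Z_i;X_i,H_i).$$

Talagrand's inequality [15] states that any law $P$ on $\mathbb R$ can be coupled to $\gamma_1$ with mean squared difference at most $2D(P\|\gamma_1)$. Apply it to the law of $Z_i$ given $(X_i,H_i)$. We obtain $\tilde Z\sim\gamma_1$, independent of $(X_i,H_i)$, with $E(\tilde Z-Z_i)^2\le2\iota_i$. Let $Z''\sim\mathcal N(0,(1-s)/s)$ be independent of everything else. Then

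$$\begin{aligned}I(X_i;\sqrt sX_i+Z_i'|H_i)&=I(X_i;X_i+\tilde Z+Z''|H_i)\\&\le I(X_i;\,X_i+Z_i,\ \tilde Z-Z_i+Z''\,|H_i)\\&\le I(X_i;X_i+Z_i|H_i)+h(\tilde Z-Z_i+Z'')-h(Z'')\\&\le I(X_i;X_i+Z_i|H_i)+\frac{s\,\iota_i}{1-s}.\end{aligned}$$

The last step uses the Gaussian maximum-entropy bound and $\ln(1+x)\le x$.

Since $h(Z_i|X_i,H_i)=h_0-\iota_i$, the $i$th term of (17) is at most $\iota_i/(1-s)$. The left side of (17) equals $I(X;Y')-I(X;Y)+\Lambda$. Summing over $i$ proves (16). ∎

### E. Proof of Lemma 3: The Lower Bounds

*Part 2.* Take $k=2$. Index 1 is hidden, with $X_1\sim\mathcal N(0,2)$. Index 2 is open, with $X_2=0$, $U_2=\sqrt{2/s}\,Y_1$ and $v_2=N-1$. Then

$$2I(X;Y')=\ln\Big(1+2s+\frac4{2+s}\Big)\ge\ln(3+s),\qquad2I(X;Y)=\ln3,$$

$$2\Lambda=\ln(1+2/s)\le\ln(3/s),\qquad2\Pi=6\mu^2/N .$$

If $\mu\le s/(8\ln(3/s))$, it follows that $2\Phi\ge s/4-s/8-6s/64>0$.

*Part 3.* Here the relay forwards its running estimate of a variable $G\sim\mathcal N(0,P)$. Fix $b>0$, and take $k$ large enough that $\delta=b/k\le N-1$. Index 0 is hidden, with $X_0=G$. Indices $1,\dots,k$ are open, with

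$$X_i=\sqrt\delta\,G,\qquad U_i=\sqrt\delta\,\hat G_i/\beta,\qquad\hat G_i=E[G|Y_0,\dots,Y_{i-1}].$$

Put $\tau_i=1+(i-1)\delta$. The estimation error has variance $e_i=(\tau_i+1/P)^{-1}\le1$. Moreover, $\hat G_i=e_i(\tau_iG+\zeta_i)$, where $\zeta_i=Z_0+\sqrt\delta\sum_{1\le j<i}Z_j$ has variance $\tau_i$.

Choose $v_i=N-1-\delta e_i$. Then $A_i=\sqrt\delta(G-\hat G_i)+Z_i+F_i$ has law $\gamma_N$ and is independent of the relay's past observations. Thus $\Pi=0$. Also,

$$2I(X;Y)=\ln(1+P(1+b)),\qquad2\mu\Lambda\le\mu\sum_i\operatorname{Var}(U_i|G)\le\frac1\nu\sum_{i=1}^k\frac\delta{\tau_i}.$$

The last sum tends to $\ln(1+b)$ as $k\to\infty$.

At the destination, keep only $Y_0'=\sqrt s\,G+Z_0'$ and $\sqrt\delta\sum_{i\ge1}Y_i'$. In the second statistic, the coefficient of $G$ tends to $b(1+\nu)/\beta$ as $P\to\infty$. Its noise is independent of $Z_0'$. That noise has variance at most $b+b^2/\beta^2$, because each $e_i\zeta_i$ has variance at most 1. The combined SNR, divided by $P$, is therefore asymptotically at least

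$$s+\frac{b(1+\nu)^2}{b+\nu^2/s}\ \ge\ s\Big(1+\frac{b(1+\nu)^2}{b+\nu^2}\Big).$$

Put $\omega=1/(1+\nu)$ and $\bar\omega=1-\omega$, and choose $b=\bar\omega^2$. Letting $P\to\infty$ and then $k\to\infty$, we obtain

$$\sup2\Phi\ge\varphi(\omega)-\ln\frac1s,\qquad \varphi(\omega)=\ln\frac{2+\omega^2}{1+\omega^2}-\frac{\ln(1+\bar\omega^2)}{\bar\omega}.\tag{18}$$

We have $\varphi(0)=0$ and

$$\varphi'(\omega)=\Big[1-\frac{\ln(1+\bar\omega^2)}{\bar\omega^2}\Big]+\frac{\omega^2\bar\omega}{1+\bar\omega^2}+\frac{\omega^3(3+\omega^2)}{(1+\omega^2)(2+\omega^2)}.$$

The function $\ln(1+x)/x$ is convex and $\ln2<0.7$, so the bracket is at least $0.3\,\bar\omega^2$. The other two terms are at least $\omega^2\bar\omega/2$ and $\omega^3/2$. Hence $\varphi'(\omega)\ge0.3(1-\omega)^2+\omega^2/2$. Integrating,

$$\varphi(\omega)\ge\omega\Big(0.3-0.3\,\omega+\frac4{15}\,\omega^2\Big)\ge\frac{69}{320}\,\omega>0.215\,\omega .$$

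Under the hypothesis of Part 3, the lower bound in (18) is positive. Some insert with finite $k$ and $P$ therefore has $\Phi>0$. ∎

## APPENDIX D
## PROOF OF COROLLARY 1

Fix $S_{12}>S_{13}$. For $t\ge\eta$, Part 3 of Theorem 2 gives $C>C_{\rm DF}$. On $0<t\le\eta$, (8) shows that $\nu$ decreases and $N$ increases with $t$. By Theorem 2 and semicontinuity, the values of $t$ at which DF is optimal form a closed initial interval of $(0,\eta]$ that excludes $\eta$.

If $t\le\eta^3$, then $1-t\ge s$, and (8) gives $\nu\ge s/\eta-s=s^2/\eta$. So DF is optimal, by (4).

If $32\eta^3\le t<\eta$, then $\eta<0.177$ and $\ln(1/s)<0.195$. Using (8) and the inequality $\sqrt s\ln(1/s)\le\eta$,

$$(1+\nu)\ln\frac1s\le\eta\ln\frac1s+\sqrt{\frac{\eta^3}t}<0.177\cdot0.195+0.177<0.215 .$$

So DF is not optimal, again by (4). ∎

## APPENDIX E
## PROOF OF THEOREM 3

We keep the notation of Appendix B, in which $\sigma=\rho_{d^*}^2$.

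### A. Proof of Part 1

At every edge point,

$$t=p\,(d/d_{23})^\alpha,\qquad d_{23}/d\ge s^{-1/\alpha}-1\ge\eta/\alpha,\qquad\eta\ge\rho_d^2 .$$

If $\rho_d^{2(\alpha+3)}\ge\alpha^\alpha p$, these relations imply $t\le\eta^3$. By Corollary 1, $d$ is then good. This proves the upper bound.

For the lower bound, take $d=d^*$ and the edge point on the axis beyond the relay. There $d_{23}<d_{13}$, and the edge condition with $p\le1$ gives $1\le4d_{23}^{-\alpha}$. Hence $d_{13}\le3$, and $s\ge s_0:=\frac67\,3^{-\alpha}$.

DF is optimal at this point, so (4) gives $\nu\ge\nu_0:=s_0^2/(8\ln(3/s_0))$. By (10),

$$\eta\le(1+1/\nu_0)^2\,\sigma .$$

On the axis, $d_{23}/d=s^{-1/\alpha}-1\le\eta/s_0$. Corollary 1 therefore gives $p(s_0/\eta)^\alpha\le t\le32\eta^3$. Combining the two estimates,

$$\sigma\ge(1+1/\nu_0)^{-2}\big(s_0^\alpha\,p/32\big)^{1/(\alpha+3)}.$$

### B. Proof of Part 2

Every edge point has $d_{13}>d$, so $r\le2$ and $q\le2^\alpha/p$. By (9), $s\le q/(1+q)$, and hence $s^2/(1-s)\le q^2$. If $\rho_d^2\ge8^\alpha/p^3$, then $\nu=\rho_d\sqrt q\ge q^2$ at every edge point. By (4), $d$ is then good. This proves the upper bound.

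For the lower bound, take $d=d^*$ and an edge point with $r=1$, which exists by (11). There $q=1/p$, and (9) gives

$$s\ge\frac{6/7}{(1+\sqrt p)^2}\ge\frac1{5p}.$$

Since DF is optimal at this point, (4) yields

$$\sqrt{\sigma/p}=\nu\ge\frac1{200\,p^2\ln(15p)}.$$

This is the claimed bound, with $c=200^{-2}$. ∎
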